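\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Af}{\mathfrak A}
\newcommand{\Xf}{\mathfrak X}
\newcommand{\Lc}{L^\infty_c}
\DeclareMathOperator{\co}{co}
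\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Fatou Closedness for Arbitrary Sets of Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sets $\Pcal$ of probability measures for which every Fatou
closed convex set of quasi surely bounded random variables is weakly closed.
The exact condition is a covering property which is strictly weaker than
domination. If it fails, some arbitrage-free Fatou closed cone is weakly dense.
We then prove a duality theorem which holds for \emph{every} $\Pcal$ on a
standard Borel space: a monotone convex set is Fatou closed if and only if it is
described by almost all countably additive half-spaces, with respect to some
$\sigma$-ideal. Neither result assumes sensitivity or order completeness. We
deduce a countably additive representation of all convex risk measures with the
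Fatou property on a standard Borel space, and a Fundamental Theorem of Asset
Pricing for arbitrary priors.
\end{abstract}

\section{Introduction}

Let $(\Omega,\Fcal,P)$ be a probability space. To describe a convex subset of
$L^\infty_P$ by countably additive measures one has to know that it is
weak*-closed. The standard test is due to Grothendieck \cite{Groth}.

\begin{theorem}\label{thm:classic}
A convex set $\Acal\subset L^\infty_P$ is $\sigma(L^\infty_P,L^1_P)$-closed if
and only if it contains the limit of each of its bounded $P$-a.s.\ convergent
sequences.
\end{theorem}

Under model uncertainty, $P$ gives way to a possibly non-dominated set $\Pcal$
of priors, with capacity $c=\sup_{P\in\Pcal}P$. The dual pair becomes
$(\Lc,ca_c)$, where $ca_c$ consists of the signed measures vanishing on polar
sets. Maggis, Meyer-Brandis and Svindland \cite{MMS} asked what remains of
Theorem~\ref{thm:classic}, that is, how the following properties of a convex set
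$\Acal\subset\Lc$ are related.
\begin{description}
\item[(WC)] $\Acal$ is closed in $\sigma(\Lc,ca_c)$.
\item[(FC)] $\Acal$ is Fatou closed: it contains the limit of each of its
bounded quasi surely convergent sequences.
\end{description}
Dominated convergence gives (WC) $\Rightarrow$ (FC). In \cite{MMS} the converse
is refuted under the continuum hypothesis. It is then proved under three
assumptions: $\Acal$ is monotone, $\Acal$ is $\Pcal$-sensitive (membership can be
tested under one measure at a time), and $ca_c^*=\Lc$. The last assumption forces
$\Lc$ to be order complete.

Later work has clarified these assumptions. Gao and Munari \cite{GM} and
Liebrich, Maggis and Svindland \cite{LMS} work with order convergence of nets,
and \cite{LMS} ties the resulting theory to order completeness and to the
existence of supports. Klein and K\"ostenberger \cite{KK} obtain a predual by
enlarging the $\sigma$-algebra. Sensitivity underlies the approximate martingale
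measures of Burzoni and Maggis \cite{BM} and the results of Langner and Svindland
\cite{LS1,LS2}. Without priors, countably additive representations are known
under additional continuity from above \cite{CKT}, and, by a theorem of Delbaen
\cite{Del1,Del2}, for functionals on the continuous bounded functions over a
Polish space; see also \cite{Nen}.

We answer two questions. For which $\Pcal$ is Theorem~\ref{thm:classic} true as
it stands? And what is the dual meaning of (FC) for the other $\Pcal$?

Call $\Scal\subset\Fcal$ a \emph{carrier family} if every probability measure in
$ca_c$ gives mass one to some member of $\Scal$. Consider the covering property
\begin{description}
\item[(CP)] For every carrier family $\Scal$, some sequence in
$\co\{1_S\mid S\in\Scal\}$ converges to $1$ quasi surely.
\end{description}
Theorem~\ref{thm:exact} states that, on any measurable space,
(FC) $\Leftrightarrow$ (WC) holds for all convex sets if and only if (CP) holds.
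None of the three assumptions of \cite{MMS} is made. The result is a dichotomy.
Under (CP) we also get a quasi sure Koml\'os lemma. Without (CP) there is an
arbitrage-free Fatou closed cone with no separating measure at all. Some
non-dominated models satisfy (CP), but whether this can happen on a Polish space
is independent of ZFC, and volatility uncertainty violates (CP).

The second question is therefore essential. Property (WC) says that $\Acal$ is
defined by the inequalities $\int X\,d\mu\le a$ for \emph{all} $(\mu,a)$ in some
subset of $ca_c\times\R$. We allow negligible sets on the dual side.
\begin{description}
\item[(EC)] $\Acal$ is essentially closed: for some $\sigma$-ideal $\Ical$ on
$ca\times\R$,
\[
\Acal=\Big\{X\ \Big|\ \int X\,d\mu\le a
\text{ for $\Ical$-almost every }(\mu,a)\Big\}.
\]
\end{description}
Here each polar set must be null for almost every $\mu$; see
Definition~\ref{def:EC}. Theorem~\ref{thm:ess} states that on a standard Borel
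space (FC) $\Leftrightarrow$ (EC) holds for every $\Pcal$ and every monotone
convex set. Stability under minima suffices in place of monotonicity, and
unbounded random variables are allowed. Hence the Fatou property of a convex risk
measure is equivalent to the familiar representation by countably additive
probabilities, with an essential supremum in place of the supremum. The
exceptional measures may depend on the polar set, so we do not obtain measures in
$ca_c$. This cannot be repaired: Example~\ref{ex:noemm} is an arbitrage-free
one-period market on a standard Borel space with no martingale measure in $ca_c$.

Several ideas in the proofs have earlier sources. Passing to $L^1_Q$ for one
measure $Q$ at a time is taken from \cite{MMS}. Condition (CP) is a convex,
measure theoretic relative of the $\gamma$-property of Gerlits and Nagy
\cite{GN}, and Lemma~\ref{lem:diag} adapts the boundedness argument known from
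the theory of Borel covers \cite{ST}. The closest predecessor of
Theorem~\ref{thm:ess} is Delbaen's theorem, from which we take the idea of using
Baire category in the dual set.

Section~\ref{sec:not} fixes notation. Section~\ref{sec:main} contains the two
main theorems and examples, and Section~\ref{sec:app} treats risk measures and
arbitrage. Three auxiliary lemmas are proved in the appendix.

\section{Notation}\label{sec:not}

Let $(\Omega,\Fcal)$ be a measurable space.
\begin{enumerate}
\item $ca$ is the Banach space of finite signed measures with the total variation
norm, and $\Mcal_1$ is the set of probability measures. $\Lcal$ is the space of
real measurable functions. We write $\co$ for the convex hull and $\lambda$ for
Lebesgue measure on $[0,1]$.
\item A non-empty set $\Pcal\subset\Mcal_1$ is fixed. An event $N$ is
\emph{polar} if $c(N)=0$, and \emph{quasi surely} (q.s.) means outside a polar
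event. $\Pcal$ is \emph{dominated} if the null sets of some probability measure
are all polar. By the Halmos--Savage lemma, some probability measure then has
exactly the polar events as its null sets.
\item $ca_c$ is the closed subspace of measures in $ca$ that vanish on all polar
events, and $\Qcal:=ca_c\cap\Mcal_1$.
\item $L_c$ is $\Lcal$ modulo q.s.\ equality, with the q.s.\ order. $\Lc$ is the
Banach lattice of its bounded elements. The \emph{weak topology} on $\Lc$ is
$\sigma(\Lc,ca_c)$.
\item A subset $\Acal$ of one of these function spaces is \emph{monotone} if
$X\le Y\in\Acal$ implies $X\in\Acal$. The convention of \cite{MMS} is recovered
by passing to $-\Acal$. Cones contain $0$.
\end{enumerate}

\section{Two robust versions of Theorem~\ref{thm:classic}}\label{sec:main}

\subsection{The covering property and (FC) $\Longleftrightarrow$ (WC)}

\begin{theorem}\label{thm:exact}
For arbitrary $(\Omega,\Fcal,\Pcal)$ the following are equivalent.
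\begin{itemize}
\item[(i)] Every convex subset of $\Lc$ satisfying (FC) satisfies (WC).
\item[(ii)] For every Fatou closed monotone convex cone $\Ccal\subset\Lc$ with
$\Ccal\cap(\Lc)_+=\{0\}$ there is $Q\in\Qcal$ such that $E_Q[X]\le0$ for all
$X\in\Ccal$.
\item[(iii)] $\Pcal$ satisfies (CP).
\item[(iv)] Both of the following hold.
\begin{itemize}
\item[(a)] Every point in the weak closure of a bounded convex set
$\Dcal\subset\Lc$ is the q.s.\ limit of a sequence in $\Dcal$.
\item[(b)] For every bounded sequence $(X_n)$ in $\Lc$ there are
$Y_n\in\co\{X_k\mid k\ge n\}$ which converge q.s.
\end{itemize}
\end{itemize}
\end{theorem}

If $\Pcal$ is dominated, every carrier family has a member with polar
complement, so (CP) holds and we recover Theorem~\ref{thm:classic}. A cone
violating (ii) is weakly dense, because a measure which is non-positive on a
monotone cone belongs to $ca_+$.

\begin{lemma}\label{lem:diag}
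Suppose that every carrier family has a countable subfamily covering $\Omega$
q.s. Let $I$ be countable. For $i\in I$ let $\varepsilon_i>0$, and let
$R_{i,n}\to0$ q.s.\ as $n\to\infty$. Then there is $h:I\to\N$ such that, quasi
surely, $R_{i,h(i)}\le\varepsilon_i$ for all but finitely many $i$.
\end{lemma}

\begin{proof}
We may take $I=\N$. Let $\tau_i$ be the least $k$ such that
$R_{i,n}\le\varepsilon_i$ for all $n\ge k$. It is measurable and q.s.\ finite.
For $g:\N\to\N$ put
\[
S_g:=\{\tau_i\le g(i)\text{ for all but finitely many }i\}.
\]
Given $Q\in\Qcal$, choose $g$ with $Q(\tau_i>g(i))\le2^{-i}$. Then $Q(S_g)=1$ by
the Borel--Cantelli lemma. So the $S_g$ form a carrier family, and some
$S_{g_1},S_{g_2},\dots$ cover $\Omega$ q.s. Take $h(i):=\max_{k\le i}g_k(i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(i) $\Rightarrow$ (ii): Separate $1$ from the weakly closed cone $\Ccal$. The
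separating measure is positive and non-zero, so it can be normalised.

\smallskip\noindent
(ii) $\Rightarrow$ (iii): Fix a carrier family $\Scal$.

\emph{Claim. If $\Hcal\subset\{X\in\Lc\mid X\le1\}$ is convex, monotone and Fatou
closed, and contains $1_S$ for all $S\in\Scal$, then $1\in\Hcal$.}

Suppose not. By (FC), some constant $\theta\in(0,1)$ lies outside $\Hcal$. Let
\[
\Ccal:=\{t(Y-\theta)\mid t>0,\ Y\in\Hcal\}\cup\big(-(\Lc)_+\big).
\]
This is a monotone convex cone. No $Y\in\Hcal$ satisfies $Y\ge\theta$, so
$\Ccal\cap(\Lc)_+=\{0\}$. To verify (FC) it suffices to consider a bounded
sequence $X_n=t_n(Y_n-\theta)$ with $Y_n\in\Hcal$, $X_n\to X$ q.s.\ and
$t_n\to t\in[0,\infty]$. If $t=0$, then $X_n\le t_n$ gives $X\le0$. If $t>0$,
then $Y_n=\theta+X_n/t_n$ is bounded and converges q.s.\ to $\theta+X/t$, which
therefore belongs to $\Hcal$. This rules out $t=\infty$ and gives $X\in\Ccal$
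otherwise. Now (ii) yields $Q\in\Qcal$ with $Q(S)\le\theta$ for every
$S\in\Scal$. This is impossible for a carrier family, and the claim follows.

First apply the claim to the set of all $X\le1$ such that $\{X>0\}$ is q.s.\
contained in a countable union of members of $\Scal$. We find that countably many
members of $\Scal$ cover $\Omega$ q.s. As $\Scal$ was arbitrary,
Lemma~\ref{lem:diag} is available.

Next let $\Hcal$ consist of all $X\in\Lc$ such that $(X-Z_n)^+\to0$ q.s.\ for
some sequence $Z_n\in\co\{1_S\mid S\in\Scal\}$. Only (FC) needs checking. Let
$X_m\in\Hcal$ converge q.s.\ to $X\in\Lc$, and let $(Z_{m,n})_n$ be a sequence
associated with $X_m$. Lemma~\ref{lem:diag}, with $\varepsilon_m=1/m$, gives $h$
such that $(X_m-Z_{m,h(m)})^+\to0$ q.s. Then $(X-Z_{m,h(m)})^+\to0$ q.s., so
$X\in\Hcal$. The claim gives $1\in\Hcal$, which is (CP).

\smallskip\noindent
(iii) $\Rightarrow$ (iv)(a): Property (CP) implies the hypothesis of
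Lemma~\ref{lem:diag}. We may assume that the point in question is $0$ and that
$\Dcal$ lies in the unit ball. For $Q\in\Qcal$, the image of $\Dcal$ in $L^1_Q$
is convex and has $0$ in its weak closure, hence in its norm closure. So some
sequence in $\Dcal$ converges to $0$ $Q$-a.s. The events $\{X_n\to0\}$, where
$(X_n)$ ranges over the sequences in $\Dcal$, thus form a carrier family.

By (CP) there are finite convex combinations $Z_m=\sum_ia_{m,i}1_{S_{m,i}}$
converging q.s.\ to $1$, where $S_{m,i}=\{\lim_nX^{m,i}_n=0\}$ and
$X^{m,i}_n\in\Dcal$. Put
\[
X_{m,n}:=\sum_ia_{m,i}X^{m,i}_n\in\Dcal,\qquad
R_{m,n}:=\big(|X_{m,n}|-(1-Z_m)\big)^+ .
\]
Then $R_{m,n}\to0$ q.s.\ as $n\to\infty$. Lemma~\ref{lem:diag} gives $h$ with
$R_{m,h(m)}\to0$ q.s., and therefore $X_{m,h(m)}\to0$ q.s.

\smallskip\noindent
(iii) $\Rightarrow$ (iv)(b): It suffices to treat sequences $b=(b_n)$ with
$0\le b_n\le1$. Write $b'\preceq b$ if $b'_n\in\co\{b_k\mid k\ge n\}$ for all
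$n$, and let
\[
\osc(b):=\limsup_nb_n-\liminf_nb_n .
\]
The relation $\preceq$ is transitive and $\{b'\mid b'\preceq b\}$ is convex. The
map $\osc$ is convex, and $b'\preceq b$ implies $\osc(b')\le\osc(b)$.

For $Q\in\Qcal$, weak compactness in $L^2_Q$ and Mazur's lemma provide
$b'\preceq b$ which converges $Q$-a.s. So the events $\{\osc(b')=0\}$,
$b'\preceq b$, form a carrier family. Let $Z_k\to1$ be given by (CP). Combining
the corresponding sequences $b'$ with the weights of $Z_k$, we obtain
\begin{equation}\label{eq:osc}
b^k\preceq b\quad\text{with}\quad\osc(b^k)\le1-Z_k\to0\quad\text{q.s.}
\end{equation}

Now iterate \eqref{eq:osc}, starting from $b^\emptyset=(X_n)$. This defines $b^s$
for every finite string $s$ of positive integers, such that $b^{sk}\preceq b^s$
and $\osc(b^{sk})\to0$ q.s.\ as $k\to\infty$. Apply Lemma~\ref{lem:diag} to the
countable set of all strings, with $R_{s,k}=\osc(b^{sk})$ and
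$\varepsilon_s=2^{-|s|}$, where $|s|$ is the length of $s$. The resulting $h$
determines a branch by $s_0=\emptyset$ and $s_{j+1}=s_jh(s_j)$. Since the $s_j$
are distinct, $\osc(b^{s_j})\to0$ q.s.

Put $Y_j:=b^{s_j}_j$. For $j\ge i$ we have
$Y_j\in\co\{b^{s_i}_k\mid k\ge j\}$. Hence $Y\preceq b^\emptyset$ and
$\osc(Y)\le\osc(b^{s_i})$ for all $i$. So $(Y_j)$ converges q.s.

\smallskip\noindent
(iv) $\Rightarrow$ (i): The space $\Lc$ need not be the dual of $ca_c$, so we
apply the Krein--\v Smulian theorem in the larger space $ca_c^*$. A bar denotes
weak* closure in $ca_c^*$. Let $B$ be the closed unit ball of $\Lc$. It is
norming for $ca_c$, so $\overline B$ is the unit ball of $ca_c^*$ by the bipolar
theorem. Let $\Acal$ be convex with (FC), and put $\Acal_r:=\Acal\cap rB$. We
show that
\begin{equation}\label{eq:KS}
\overline{\Acal_s}\cap r\overline B\subset\overline{\Acal_r}
\qquad\text{for all }r,s>0 .
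\end{equation}
Let $z$ belong to the left side, and let $U$ be a weak*-closed convex
neighbourhood of $z$. Then $z$ lies in the closures of both $\Acal_s\cap U$ and
$rB$. So $0$ is in the weak closure of the bounded convex set
$(\Acal_s\cap U)-rB\subset\Lc$. By (a) there are $X_n\in\Acal_s\cap U$ and
$V_n\in rB$ with $X_n-V_n\to0$ q.s. In particular $\limsup_n|X_n|\le r$. By (b),
some $Y_n\in\co\{X_k\mid k\ge n\}$ converge q.s.\ to a limit $Y$, and $|Y|\le r$.
The convex set $\Acal_s\cap U$ is Fatou closed, so $Y\in\Acal_r\cap U$. This
proves \eqref{eq:KS}.

By \eqref{eq:KS}, the convex set $\widehat\Acal:=\bigcup_s\overline{\Acal_s}$
satisfies $\widehat\Acal\cap r\overline B=\overline{\Acal_r}$ for all $r$. By the
Krein--\v Smulian theorem it is weak*-closed. Finally, (a) and (FC) give
$\overline{\Acal_s}\cap\Lc=\Acal_s$. Hence $\Acal=\widehat\Acal\cap\Lc$
satisfies (WC).
\end{proof}

\subsection{Models with and without (CP)}

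\begin{example}\label{ex:default}
Here is a non-dominated model with (CP). Let $I$ be uncountable, and let
$\Omega=[0,1]^I$ with the product $\sigma$-algebra. For finite $G\subset I$ let
$P_G$ be the product measure with factors $\delta_0$ on $G$ and $\lambda$ off
$G$. One may think of a large market in which an unknown finite set of firms
defaults. The $P_G$ are pairwise singular, so the set $\Pcal$ of all of them is
not dominated.

Let $\Scal$ be a carrier family. For finite $F\subset I$ choose $S_F\in\Scal$
carrying the average of the $P_G$, $G\subset F$. Each event depends on countably
many coordinates. Closing off in countably many steps, we find a countable
$J\subset I$ such that $S_F$ depends only on the coordinates in $J$ whenever
$F\subset J$. Let $F_n\uparrow J$ be finite. For each $G$ and all large $n$ we
have $P_G(S_{F_n})=P_{G\cap J}(S_{F_n})=1$. Thus $1_{S_{F_n}}\to1$ q.s.
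\end{example}

\begin{example}\label{ex:sierp}
Under the continuum hypothesis there is an uncountable $Z\subset[0,1]$ which
meets every $\lambda$-null set in a countable set (a Sierpi\'nski set, see
\cite{Oxt}). On the Borel sets of $[0,1]$ consider the non-dominated family
$\Pcal=\{\lambda\}\cup\{\delta_z\mid z\in Z\}$. Given a carrier family, choose
members $S_1,S_2,\dots$ recursively such that $\lambda(S_n)=1$ and $S_n$ contains
the countable set $\bigcup_{k<n}(Z\setminus S_k)$. This is possible because
countable mixtures of priors belong to $\Qcal$. Each point of $Z$ is missed by at
most one $S_n$. Hence $1_{S_n}\to1$ q.s., and (CP) holds.
\end{example}

\begin{proposition}\label{prop:fail}
Property (CP) fails in each of the following cases.
\begin{itemize}
\item[(i)] There is a measurable $v:\Omega\to[0,1]$ such that no event $\{v=x\}$,
$x\in[0,1]$, is polar.
\item[(ii)] $\Pcal$ is not dominated and $\Lc$ is order complete.
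\item[(iii)] $\Pcal$ is not dominated, $(\Omega,\Fcal)$ is standard Borel, and
Martin's axiom holds together with $2^{\aleph_0}>\aleph_1$.
\end{itemize}
\end{proposition}

\begin{proof}
In each case we exhibit a carrier family with no countable q.s.\ subcover. In (i)
take the preimages under $v$ of the meagre Borel sets. Every Borel probability on
$[0,1]$ is carried by a meagre set, while countably many meagre sets do not cover
$[0,1]$.

In (ii) and (iii), Lemma~\ref{lem:ccc} gives disjoint non-polar events $E_\xi$,
$\xi<\omega_1$. Let $\Scal$ consist of the events which are q.s.\ disjoint from
all but countably many $E_\xi$. It has no countable q.s.\ subcover. Fix
$Q\in\Qcal$.

In case (ii) the events modulo polar sets form a complete Boolean algebra. For
$D\subset\omega_1$ let $E_D$ be the supremum of the $E_\xi$, $\xi\in D$. Then
$D\mapsto Q(E_D)$ is a finite measure on the power set of $\omega_1$. By Ulam's
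theorem \cite{Oxt} it is carried by a countable set $D$. The complement of
$E_{\omega_1\setminus D}$ belongs to $\Scal$ and carries $Q$.

In case (iii) a union of $\aleph_1$ many $Q$-null sets is contained in a $Q$-null
Borel set \cite{MS}. All but countably many $E_\xi$ are $Q$-null, so again $Q$ is
carried by a member of $\Scal$.
\end{proof}

Theorem~\ref{thm:exact}, Example~\ref{ex:sierp} and
Proposition~\ref{prop:fail}(iii) give the following.

\begin{corollary}
It is independent of ZFC whether there is a non-dominated set of Borel
probabilities on $[0,1]$ for which (FC) $\Leftrightarrow$ (WC) holds for all
convex sets.
\end{corollary}

Case (i) of Proposition~\ref{prop:fail} covers every model which contains
Brownian motions with all volatilities in a non-degenerate interval: take for $v$
the realised volatility, rescaled and truncated. We now turn to a duality which
applies to such models.

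\subsection{Arbitrary priors and (FC) $\Longleftrightarrow$ (EC)}

Let $\Xcal\subset L_c$ be a linear subspace which contains the constants and is
solid, that is, $|X|\le|Y|$ and $Y\in\Xcal$ imply $X\in\Xcal$. Examples are
$\Lc$, $L_c$ and robust Orlicz spaces. For $\Acal\subset\Xcal$, property (FC)
refers to q.s.\ convergent sequences whose moduli are dominated by an element of
$\Xcal$. We write $\Xf$ and $\Af$ for the sets of all functions in $\Lcal$
representing elements of $\Xcal$ and $\Acal$.

A \emph{$\sigma$-ideal} on a set is a non-empty family of subsets which is closed
under taking subsets and countable unions. \emph{Almost every} (a.e.) means
outside a member of the $\sigma$-ideal.

\begin{definition}\label{def:EC}
A $\sigma$-ideal $\Ical$ on $ca\times\R$ is \emph{admissible} if, for each polar
event $N$ and each $f\in\Xf$, we have $|\mu|(N)=0$ and $\int|f|\,d|\mu|<\infty$
for a.e.\ $(\mu,a)$. A set $\Acal\subset\Xcal$ satisfies (EC) if, for some
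admissible $\Ical$,
\begin{equation}\label{eq:EC}
\Acal=\Big\{X\in\Xcal\ \Big|\ \int X\,d\mu\le a\text{ for a.e.\ }(\mu,a)\Big\}.
\end{equation}
\end{definition}

By admissibility, the condition in \eqref{eq:EC} does not depend on the
representative of $X$.

\begin{theorem}\label{thm:ess}
Let $(\Omega,\Fcal)$ be standard Borel and let $\Pcal$ be arbitrary. Let
$\Acal\subset\Xcal$ be non-empty and convex, and suppose that $X\wedge Y\in\Acal$
whenever $X,Y\in\Acal$. Then $\Acal$ satisfies (FC) if and only if it satisfies
(EC).

If $\Acal$ is monotone, $\Ical$ can be chosen such that $\mu\in\Mcal_1$ a.e. If
$\Acal$ is a monotone cone, one can arrange in addition that $a=0$ a.e.
\end{theorem}

The main step is the following separation result.

\begin{proposition}\label{prop:sep}
In the setting of Theorem~\ref{thm:ess} assume (FC). Let $f\in\Xf\setminus\Af$,
let $\Gamma\subset\Xf$ be countable, and let $N$ be polar. Then there is
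$(\mu,a)\in ca\times\R$ with $|\mu|(N)=0$ and
$\Gamma\cup\{f\}\subset L^1_{|\mu|}$ such that
\[
\int g\,d\mu\le a\quad\text{for all }g\in\Gamma\cap\Af,
\qquad\text{and}\qquad\int f\,d\mu>a .
\]
If $\Acal$ is monotone, $\mu$ can be taken in $\Mcal_1$.
\end{proposition}

\begin{proof}
Replacing $\Omega$ by the standard Borel space $\Omega\setminus N$ does not change
$L_c$, so let $N=\emptyset$. The priors play no further role. We use only that
$\Af$ is non-empty, convex, stable under minima, and closed under pointwise limits
of sequences dominated in $\Xf$.

\smallskip\noindent
\emph{Step 1: $\Af$ is monotone in the pointwise order.} Fix $g_0\in\Af$. Let
$(E,\Delta)$ be given by Lemma~\ref{lem:real} for the countable set
$\Gamma\cup\{f,g_0\}$. Put
\[
C:=(\Af-g_0)\cap E,\qquad K:=\{\ell\in E'\mid\ell\le1\text{ on }C\},
\]
where $E'$ is the algebraic dual of $E$ with the topology of pointwise
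convergence. A convergent sequence in a finite-dimensional subspace of $E$
converges pointwise and is dominated in $\Xf$. So $C$ meets each such subspace in
a closed set. By Lemma~\ref{lem:polar}, $K$ is Polish and
\begin{equation}\label{eq:bip}
C=\{g\in E\mid\ell(g)\le1\text{ for all }\ell\in K\}.
\end{equation}
Each $\ell\in K$ is positive, because $C$ contains all non-positive functions in
$E$.

For $d=(d_n)\in\Delta$ and $k\in\N$ let
\[
U_{d,k}:=\{\ell\in K\mid\inf_n\ell(d_n)<1/k\}.
\]
This set is open in $K$ and contains $0$. It is convex, since the infimum is a
limit. We claim that it is dense in $K$.

Let $g\in E\setminus C$. As $g-2kd_n\uparrow g$, Fatou closedness gives $n$ with
$g-2kd_n\notin C$. By \eqref{eq:bip}, some $\ell\in K$ satisfies
\[
\ell(g)>1+2k\,\ell(d_n).
\]
Put $\ell':=\min\{1,2/\ell(g)\}\,\ell\in K$. Then $1<\ell'(g)\le2$ and
$2k\,\ell'(d_n)<\ell'(g)$, so $\ell'\in U_{d,k}$. Thus $U_{d,k}$ and $K$ have the
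same polar $C$, and the bipolar theorem proves the claim.

By Baire's theorem the intersection of the countably many sets $U_{d,k}$ is dense
in $K$. So it meets the open set $\{\ell\in K\mid\ell(f-g_0)>1\}$, which is
non-empty by \eqref{eq:bip}. By Lemma~\ref{lem:real}, a common point $\ell$ is
given on $\Gamma\cup\{f,g_0\}$ by a finite positive measure $\mu$. This measure
is non-zero, and $(\mu,1+\ell(g_0))$ has the required properties. It remains to
divide by $\mu(\Omega)$.

\smallskip\noindent
\emph{Step 2: the general case.} Regard $\Xf\times\Xf$ as a space of functions on
$\Omega\times\{1,2\}$, and let
\[
\widehat\Af:=\{(u,v)\in\Xf\times\Xf\mid u\le y\le-v\text{ for some }y\in\Af\}.
\]
This set is convex and monotone. Let $(u_n,v_n)\in\widehat\Af$ be a dominated
sequence converging pointwise to $(u,v)$, with associated functions $y_n\in\Af$.
Then $(y_n)$ is dominated. The function $y:=\liminf_ny_n$ belongs to $\Af$, being
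an increasing limit of decreasing limits of finite minima. As $u\le y\le-v$, we
get $(u,v)\in\widehat\Af$. So Step~1 applies to $\widehat\Af$.

We have $(g,-g)\in\widehat\Af$ if and only if $g\in\Af$. Apply Step~1 to $(f,-f)$
and $\{(g,-g)\mid g\in\Gamma\}$. It gives a number $a$ and a measure with
components $\mu_1,\mu_2$. Take $\mu:=\mu_1-\mu_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ess}]
Assume (EC). Let $f_n\in\Af$ and $f,g\in\Xf$ satisfy $f_n\to f$ and $|f_n|\le g$
outside a polar event $N$. For a.e.\ $(\mu,a)$ we have simultaneously
$|\mu|(N)=0$, $g\in L^1_{|\mu|}$, and $\int f_n\,d\mu\le a$ for all $n$.
Dominated convergence gives $\int f\,d\mu\le a$ a.e., so $f\in\Af$.

Assume (FC). For countable $\Gamma\subset\Xf$ and polar $N$, let
$\Theta(\Gamma,N)$ be the set of all $(\mu,a)$ such that
\[
|\mu|(N)=0,\qquad\Gamma\subset L^1_{|\mu|},\qquad
\int g\,d\mu\le a\ \text{ for all }g\in\Gamma\cap\Af .
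\]
If $\Acal$ is monotone, also require $\mu\in\Mcal_1$. A countable intersection of
sets of this form is again of this form. Hence the subsets of $ca\times\R$ which
are disjoint from some $\Theta(\Gamma,N)$ form a $\sigma$-ideal $\Ical$. By
construction $\Ical$ is admissible, and each $g\in\Af$ satisfies
$\int g\,d\mu\le a$ a.e. If $f\notin\Af$, then by Proposition~\ref{prop:sep} the
set $\{\int f\,d\mu>a\}$ meets every $\Theta(\Gamma,N)$, so it is not in $\Ical$.
This proves \eqref{eq:EC}.

For a monotone cone, add the requirement $a=0$ to the definition of
$\Theta(\Gamma,N)$. Apply Proposition~\ref{prop:sep} after adjoining to $\Gamma$
the function $0$ and all positive integer multiples of its elements. Then
$a\ge0$ and $\int g\,d\mu\le0$ on $\Gamma\cap\Af$, so $a$ may be replaced by $0$.
\end{proof}

\begin{remark}
Stability under minima cannot simply be omitted. Talagrand \cite{Tal} constructed
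a separable Banach space $E$ with the Schur property and an element
$z\in E^{**}\setminus E$ which is Borel on the weak*-compact unit ball $\Omega$ of
$E^*$ and satisfies the barycentric formula there. Let $\Pcal$ be the set of Dirac
measures on $\Omega$, and let $\Acal=E\subset\Lc$. Weakly Cauchy sequences in $E$
converge in norm, so (FC) holds. If \eqref{eq:EC} held, then by separability
a.e.\ $(\mu,a)$ would satisfy $a\ge0$ and $\int g\,d\mu=0$ for all $g\in E$. The
barycentric formula, applied to $\mu^+$ and $\mu^-$, would give
$\int z\,d\mu=0$ a.e., and hence $z\in E$.
\end{remark}

\section{Applications of Theorems~\ref{thm:exact} and~\ref{thm:ess}}
\label{sec:app}

\subsection{Dual representation of convex risk measures}

A function $\rho:\Xcal\to(-\infty,\infty]$ has the \emph{Fatou property} if all
its lower level sets satisfy (FC). We let random variables stand for losses, and
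call $\rho$ a \emph{convex risk measure} if it is proper, convex and increasing
and $\rho(X+m)=\rho(X)+m$ for $m\in\R$. It is \emph{coherent} if it is also
positively homogeneous. The essential supremum of a function with respect to a
$\sigma$-ideal is its least a.e.\ upper bound in $[-\infty,\infty]$.

\begin{theorem}\label{thm:risk}
\begin{itemize}
\item[(i)] Under (CP), a proper convex function $\rho$ on $\Lc$ has the Fatou
property if and only if
\begin{equation}\label{eq:sup}
\rho(X)=\sup_{\mu\in ca_c}\Big\{\int X\,d\mu-\rho^*(\mu)\Big\},\qquad X\in\Lc,
\end{equation}
where $\rho^*$ is the convex conjugate. If (CP) fails, there is a real-valued
coherent risk measure on $\Lc$ with the Fatou property such that $\rho^*=\infty$
on $ca_c$.
\item[(ii)] Let $(\Omega,\Fcal)$ be standard Borel and let $\Pcal$ be arbitrary.
A convex risk measure $\rho$ on $\Xcal$ has the Fatou property if and only if,
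for some admissible $\sigma$-ideal on $\Mcal_1\times\R$,
\begin{equation}\label{eq:esssup}
\rho(X)=\esssup_{(Q,a)}\big\{E_Q[X]-a\big\},\qquad X\in\Xcal .
\end{equation}
If $\rho$ is coherent, one can take $a=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Under (CP), Theorem~\ref{thm:exact} identifies the Fatou property with weak
lower semicontinuity, and the Fenchel--Moreau theorem applies. Otherwise take a
cone $\Ccal$ violating Theorem~\ref{thm:exact}(ii), and put
$\rho(X):=\inf\{m\mid X-m\in\Ccal\}$. This is a real-valued coherent risk measure
with $\{\rho\le m\}=\Ccal+m$. Any $\mu\in ca_c$ with $\rho^*(\mu)<\infty$ would be
a probability measure which is non-positive on $\Ccal$.

(ii) Let $\Acal:=\{\rho\le0\}$, so that $\{\rho\le m\}=\Acal+m$. The Fatou
property is (FC) for $\Acal$. For a $\sigma$-ideal on $\Mcal_1\times\R$, formula
\eqref{eq:esssup} is equivalent to \eqref{eq:EC}. Now apply
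Theorem~\ref{thm:ess}.
\end{proof}

Part (ii) is of interest even for a single prior $P$. On some Orlicz spaces the
Fatou property does not imply a representation as an ordinary supremum over
$P$-densities \cite{GLX}.

\subsection{Fundamental Theorem of Asset Pricing}

Let $(\Fcal_t)_{t=0}^T$ be a filtration and let $S=(S_t)_{t=0}^T$ be an adapted
$\R^d$-valued process of discounted prices. For predictable $H$ write
$(H\bullet S)_T=\sum_{t=1}^TH_t\cdot(S_t-S_{t-1})$. Define
\[
\Ccal:=\{X\in L_c\mid X\le(H\bullet S)_T\text{ for some }H\},\qquad
\pi(X):=\inf\{x\in\R\mid X-x\in\Ccal\}.
\]
Condition NA($\Pcal$) of Bouchard and Nutz \cite{BN} reads
$\Ccal\cap(L_c)_+=\{0\}$. Let $\Mcal$ be the set of all $Q\in\Mcal_1$ under which
$S$ is a martingale. We use two known facts.
\begin{itemize}
\item[(F1)] On any filtered measurable space and for any $\Pcal$, NA($\Pcal$)
implies that $\Ccal$ is closed under q.s.\ convergence of sequences
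\cite[Theorem~2.2]{BN}.
\item[(F2)] If $Q\in\Mcal$ and $(H\bullet S)_T^-$ is $Q$-integrable, then
$E_Q[(H\bullet S)_T]=0$ \cite{JS}.
\end{itemize}
The fundamental theorem in \cite{BN} assumes that $\Pcal$ is generated by one-step
sets of priors with analytic graphs. The one in \cite{MMS} assumes that
$ca_c^*=\Lc$ and that $\Ccal$ is sensitive. A related theory for a fixed set of
scenarios is developed in \cite{BFHMO}. Part (ii) below imposes no condition on
$\Pcal$.

\begin{theorem}\label{thm:ftap}
\begin{itemize}
\item[(i)] Assume (CP). Then NA($\Pcal$) holds if and only if $\Mcal\cap\Qcal$ and
$\Pcal$ have the same polar events. In that case
\[
\pi(X)=\sup\{E_Q[X]\mid Q\in\Mcal\cap\Qcal,\ E_Q[|X|]<\infty\},\qquad X\in L_c .
\]
\item[(ii)] Let $(\Omega,\Fcal)$ be standard Borel, let each $\Fcal_t$ be
countably generated, and let $\Pcal$ be arbitrary. Then NA($\Pcal$) holds if and
only if there is a $\sigma$-ideal on $\Mcal$ such that, for all $N\in\Fcal$,
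\begin{equation}\label{eq:equiv}
N\text{ is polar}\quad\Longleftrightarrow\quad
Q(N)=0\text{ for a.e.\ }Q\in\Mcal .
\end{equation}
In that case the $\sigma$-ideal can be chosen such that each $f\in\Lcal$ is
integrable under a.e.\ $Q$ and
\[
\pi(f)=\esssup_{Q\in\Mcal}E_Q[f].
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $(H\bullet S)_T\ge0$ q.s. By (F2), every $Q\in\Mcal$ which vanishes on the
polar event $\{(H\bullet S)_T<0\}$ also vanishes on $\{(H\bullet S)_T>0\}$. So the
stated condition implies NA($\Pcal$) in both parts. From now on assume
NA($\Pcal$).

(i) Let $X-x\notin\Ccal$ and put $W:=1+|X|+\sum_t|S_t|$. By (F1) and
Theorem~\ref{thm:exact}, the monotone cone $\{Y\in\Lc\mid YW\in\Ccal\}$ is weakly
closed. Separate $(X-x)/W$ from it by a positive $\mu\in ca_c$, and normalise
$W^{-1}d\mu$ to a probability $Q$. Then $Q\in\Qcal$, $E_Q[W]<\infty$ and
$E_Q[X]>x$. Moreover $Q\in\Mcal$, because
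\begin{equation}\label{eq:test}
\pm1_B(S^j_t-S^j_{t-1})\in\Ccal\qquad
\text{for all $j$, $t$ and }B\in\Fcal_{t-1}.
\end{equation}
Together with (F2) this proves the formula for $\pi$. Taking $x=0$ and $X=1_B$
with $B$ non-polar shows that the polar events agree.

(ii) By (F1), Theorem~\ref{thm:ess} applies to $\Ccal$ with $\Xcal=L_c$. It gives
an admissible $\sigma$-ideal on $\Mcal_1$ such that
\begin{equation}\label{eq:cone}
f\in\Ccal\quad\Longleftrightarrow\quad E_Q[f]\le0\text{ for a.e.\ }Q .
\end{equation}
Letting $B$ in \eqref{eq:test} range over countable generating algebras, we see
that a.e.\ $Q$ lies in $\Mcal$. Admissibility gives the forward implication in
\eqref{eq:equiv}. If $Q(N)=0$ a.e., then $1_N\in\Ccal$ by \eqref{eq:cone}, so $N$
is polar. The formula for $\pi$ follows by applying \eqref{eq:cone} to $f-x$.
\end{proof}

The arguments use the market only through (F1), (F2) and \eqref{eq:test}. In
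particular, on a standard Borel space, every Fatou closed monotone convex cone
without non-zero positive elements admits a $\sigma$-ideal on $\Mcal_1$ for which
\eqref{eq:equiv} and \eqref{eq:cone} hold. This is a Kreps--Yan theorem for
arbitrary priors.

Finally we show, in ZFC, that the conclusion of (i) can fail in the setting of
(ii).

\begin{example}\label{ex:noemm}
A set $U\subset[0,1]$ is universally null if it has outer measure zero for every
atomless finite Borel measure. By a theorem of Grzegorek \cite{Grz}, some
universally null set $U$ has the same cardinality as some set $Z\subset[0,1]$ of
positive outer Lebesgue measure. Adding rational translates modulo $1$, we may
assume that $Z$ has outer measure one. Assign distinct labels $u_s\in U$ to the
finite strings $s$ of elements of $Z$.

For a finite string $s$ of elements of $[0,1]$, let $m_s$ be the law on
$[0,1]^\N$ of $s$ followed by independent uniform variables. These laws are
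pairwise singular, and $m_s=\int_0^1m_{sz}\,dz$. On
$\Omega=[0,1]^\N\times[0,1]\times\{-1,1\}$, with coordinates $(x,u,e)$, let
$\Pcal$ consist of the measures
\[
P_s:=m_s\otimes\delta_{u_s}\otimes\delta_{(-1)^{|s|}},\qquad
s\text{ a finite string in }Z .
\]
Put $\Fcal_0=\sigma(x)$, $\Fcal_1=\Fcal$, $S_0=0$ and $S_1=e$.

\emph{NA($\Pcal$) holds.} Let $H(x)e\ge0$ q.s.\ and fix $s$. Then
$(-1)^{|s|}H\ge0$ $m_s$-a.s., while $(-1)^{|s|}H\le0$ $m_{sz}$-a.s.\ for every
$z\in Z$. The set of $z\in[0,1]$ with the latter property is Borel and contains
$Z$, so it has Lebesgue measure one. Integrating over $z$ gives $H=0$ $m_s$-a.s.

\emph{There is no martingale measure in $ca_c$.} Let $Q\in\Qcal$, and let $\nu$ be
the law of $u$ under $Q$. Choose a Borel set $B\supset U$ which is null for the
atomless part of $\nu$, and delete from $B$ those atoms of $\nu$ which are not
labels. The event $\{u\notin B\}$ is polar, so $\nu$ is carried by countably many
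labels. On $\{u=u_s\}$ every $P_s$-null event is polar, so $Q\ll P_s$ there. The
countably many laws $m_s$ involved have disjoint Borel carriers. Hence $e=h(x)$
$Q$-a.s.\ for a Borel function $h$ with values $\pm1$. Then
$E_Q[h(x)(S_1-S_0)]=1$, and $Q\notin\Mcal$.
\end{example}

\appendix

\section{An auxiliary result for Proposition~\ref{prop:fail}}

The following fact is well known.

\begin{lemma}\label{lem:ccc}
If $\Pcal$ is not dominated, there are $\aleph_1$ pairwise disjoint non-polar
events.
\end{lemma}

\begin{proof}
Call a family of non-polar events an antichain if their pairwise intersections
are polar. An antichain $(E_\xi)_{\xi<\omega_1}$ becomes disjoint when the earlier
members are removed from each $E_\xi$. So suppose that all antichains are
countable. For $P\in\Pcal$ let $T_P$ be the complement of the union of a maximal
antichain of $P$-null events. Then $P(T_P)=1$, and the $P$-null subsets of $T_P$
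are polar. Take a maximal antichain among the events which are contained in some
$T_P$. It covers $\Omega$ q.s., and hence so do countably many sets $T_{P_n}$.
Then $\sum_n2^{-n}P_n$ dominates $\Pcal$.
\end{proof}

\section{Auxiliary results for Theorem~\ref{thm:ess}}

\begin{lemma}\label{lem:real}
Let $(\Omega,\Fcal)$ be standard Borel, let $\Xf\subset\Lcal$ be a solid linear
subspace containing the constants, and let $\Gamma\subset\Xf$ be countable. There
are a subspace $E\subset\Xf$ of at most countable dimension containing $\Gamma$,
and a countable set $\Delta$ of sequences in $E$ decreasing pointwise to $0$, with
the following property. If $\ell$ is a positive linear functional on $E$ and
$\ell(d_n)\to0$ for all $(d_n)\in\Delta$, then there is a finite positive measure
$\mu$ such that each $g\in\Gamma$ is $\mu$-integrable and $\ell(g)=\int g\,d\mu$.
\end{lemma}

\begin{proof}
By the Borel isomorphism theorem we may assume that $\Omega$ is a compact subset
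of $\{0,1\}^\N$. Let $E_0$ be the span of the indicators of its countably many
clopen sets. By compactness and Carath\'eodory's theorem, a positive functional
$\ell$ on a space containing $E_0$ agrees on $E_0$ with a unique finite Borel
measure $\mu_\ell$.

Call $g\in\Xf$ good if the assertion holds for $\Gamma=\{g\}$ with some
$E\supset E_0$ and with $\mu=\mu_\ell$. Countably many good functions have a
common pair $(E,\Delta)$: take the span of the individual spaces and the union of
the sets of sequences. So the good functions form a vector space containing
$E_0$, and it suffices to show that every $g\in\Xf$ is good.

Let $g_n$ be good and $g_n\uparrow g\in\Xf$. Enlarge a common pair for the $g_n$
by adding $g$ to the space and $(g-g_n)_n$ to $\Delta$. For $\ell$ as in the
statement, $\int g_n\,d\mu_\ell=\ell(g_n)\to\ell(g)$. By monotone convergence $g$
is good. The monotone class theorem now shows that all Borel indicators are good.
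Hence so are all simple functions, all non-negative elements of $\Xf$, and their
differences.
\end{proof}

\begin{lemma}\label{lem:polar}
Let $E$ be a real vector space of at most countable dimension, and let $E'$ be its
algebraic dual with the topology $\sigma(E',E)$. Let $C\subset E$ be a convex set
which contains $0$ and meets each finite-dimensional subspace in a closed set.
Then $K:=\{\ell\in E'\mid\ell\le1\text{ on }C\}$ is Polish, and
$C=\{g\in E\mid\ell(g)\le1\text{ for all }\ell\in K\}$.
\end{lemma}

\begin{proof}
The space $E'$ is a finite or countable power of $\R$. So it is a separable
Fr\'echet space with dual $E$, and its closed subset $K$ is Polish. By the
Krein--\v Smulian theorem for Fr\'echet spaces \cite[IV.6.4]{Sch}, a convex subset
of $E$ is $\sigma(E,E')$-closed if its intersection with the polar of each
neighbourhood of zero in $E'$ is closed. These polars are compact and
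finite-dimensional. Hence $C$ is closed, and the bipolar theorem applies.
\end{proof}

\end{document}
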